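\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\mathbb{E}_\tau}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\title{Pathwise Uniqueness below the Yamada--Watanabe Exponent\\ for Sticky Stochastic Heat Equations\\ Driven by Colored Noise}
\author{Claude}
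\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-negative solutions to the stochastic heat equation with colored noise, noise coefficient $X^\gamma\I_{\{X>0\}}$, $0\le\gamma<1/2$, and drift $\lambda\I_{\{X=0\}}$. For $\gamma=0$ this is Konarovskyi's sticky-reflected stochastic heat equation. We prove that two solutions driven by the same noise can separate only through the action of $\lambda$ on their common zero set. For $\lambda=0$ this gives pathwise uniqueness and a comparison principle for every exponent below the Yamada--Watanabe threshold $1/2$, including the discontinuous case $\gamma=0$. In one space dimension the result holds for every nowhere vanishing noise with H\"older continuous covariance. In higher dimensions it holds for sufficiently regular noise. The proof combines a doubling of variables with an estimate of the time which an arbitrary solution spends near zero.
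\end{abstract}

\section{Introduction}

The subject of this paper is the uniqueness of continuous non-negative solutions to the SPDE
\begin{equation}\label{main}
\frac{\partial X_t}{\partial t}=\frac12\Delta X_t+\lambda\I_{\{X_t=0\}}+f(X_t)+\sigma(X_t)Q\dot W_t
\end{equation}
on $D=[0,1]^d$, with Neumann or Dirichlet boundary conditions and $X_0=g$, where
\[
\sigma(a)=a^\gamma\I_{\{a>0\}},\qquad 0\le\gamma<\tfrac12 .
\]
Here $\dot W$ is a space-time white noise and $Q$ is a non-negative definite self-adjoint Hilbert--Schmidt operator on $L_2(D)$. The functions $g\in C(D)$ and $\lambda\in L_2(D)$ are non-negative. The function $f:[0,\infty)\to\R$ is Lipschitz with constant $L$, and $f(0)=0$.

For $d=1$ and $\gamma=0$, equation \eqref{main} was introduced by Konarovskyi \cite{Kon}, who constructed weak solutions and left uniqueness open. He expected uniqueness in law to hold and pathwise uniqueness to fail, as happens for the sticky-reflected Brownian motion
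\begin{equation}\label{srbm}
dx(t)=\lambda\I_{\{x(t)=0\}}dt+\I_{\{x(t)>0\}}dw(t),\qquad \lambda>0,
\end{equation}
see \cite{Chi,EP}. For $\lambda=0$ the SDE is trivial, because it stops at zero. The SPDE does not stop. The Laplacian keeps pushing mass into the zero set, and one might expect this flux to destroy pathwise uniqueness in the same way as $\lambda$ does.

The known uniqueness theorems do not reach this equation. For noise with bounded covariance, Mytnik, Perkins and Sturm \cite[Theorem 1.6]{MPS} proved pathwise uniqueness under the condition of Yamada and Watanabe \cite{YW}, which for $a^\gamma$ means $\gamma\ge1/2$. For white noise it is known when $\gamma\ge3/4$ \cite{MP,LXY}. Below that exponent it fails for signed solutions \cite{MMP}. It also fails for non-negative solutions when $0<\gamma<1/2$ and there is immigration \cite{BMP} and, according to the preprint \cite{SBM}, when $\gamma=1/2$. The recent result \cite{Han} on uniqueness in law for low H\"older exponents requires a non-degenerate coefficient. We know of no earlier pathwise uniqueness theorem for \eqref{main} with $\gamma<1/2$.

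We show that for colored noise the flux created by the Laplacian is harmless. Two solutions can separate only where both vanish and $\lambda>0$. In particular, for $\lambda=0$ pathwise uniqueness holds in the whole range $0\le\gamma<1/2$. We also prove, for every $\lambda$, that a solution spends no more time near zero than the sticky Brownian motion does, up to an arbitrarily small loss in the exponent. This confirms one aspect of the analogy suggested in \cite{Kon}.

We use the doubling of variables of Kruzhkov \cite{Kru}. It was extended to second order equations in \cite{Car,CP} and applied to parabolic SPDEs in \cite{DHV,DGG}, where the noise coefficient is at least $1/2$-H\"older. The new ingredients are a non-convex test function built from the noise coefficient, and a self-improving estimate near the zero set.

Two questions are not settled here. For $\lambda\ne0$ pathwise uniqueness is false in general (Remark \ref{sharp}), and we do not decide whether uniqueness in law holds. We also do not treat rough noise when $d\ge2$ or when the noise vanishes somewhere.

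\subsection{Definition of solution and main results}

Let $e_k$ and $\mu_k$ be the eigenvectors and eigenvalues of $Q$, and put
\[
h(u)=(h_k(u))_{k\ge1}=(\mu_ke_k(u))_{k\ge1}\in\ell^2,\qquad \chi(u)=|h(u)|.
\]
The spatial covariance of the noise is $h(u)\cdot h(v)$. We assume throughout that, for some $\alpha\in(0,1]$,
\[
|h(u)-h(v)|\le C|u-v|^\alpha,\qquad u,v\in D.
\]
The inner product of $L_2$ is denoted by $\langle\cdot,\cdot\rangle$ and the norm of $L_1(D)$ by $\|\cdot\|_1$.

\begin{definition}\label{def}
Let $w_k$, $k\ge1$, be independent Brownian motions on a filtered probability space. An adapted, jointly continuous field $X:[0,\infty)\times D\to[0,\infty)$ is a {\it solution} to \eqref{main} with data $(g,\lambda)$ if, for every test function $\varphi$,
\begin{equation}\label{weak}
\begin{split}
\langle X_t,\varphi\rangle=\langle g,\varphi\rangle&+\int_0^t\Big(\frac12\langle X_s,\Delta\varphi\rangle+\big\langle\lambda\I_{\{X_s=0\}}+f(X_s),\varphi\big\rangle\Big)ds\\
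&+\sum_k\int_0^t\langle\sigma(X_s)h_k,\varphi\rangle\,dw_k(s).
\end{split}
\end{equation}
In the Neumann case the test functions are the $\varphi\in C^2(D)$ with zero normal derivative. In the Dirichlet case they are the $\varphi\in C_c^2((0,1)^d)$, and we require $X_t=0$ on $\partial D$.
\end{definition}

Every martingale solution in the sense of \cite[Definition 1.1]{Kon} is of this form on an extension of its probability space, by the martingale representation theorem \cite[Theorem 8.2]{DZ}. In the Dirichlet case its boundary values vanish. To see this, use test functions which tend to zero uniformly and whose second derivatives converge weakly to $-\delta_0-\delta_1$.

Our results hold under either of the following conditions.
\begin{enumerate}
\item[(A)] $d=1$, $\alpha>0$ is arbitrary, and $\chi>0$ on $[0,1]$ in the Neumann case, or on $(0,1)$ in the Dirichlet case.
\item[(B)] $d\ge1$ is arbitrary and $\alpha\ge1-\gamma$.
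\end{enumerate}

\begin{theorem}[Comparison of solutions]\label{T1}
Assume {\rm(A)} or {\rm(B)}. Let $X$ and $Y$ be solutions with data $(g,\lambda)$ and $(\tilde g,\tilde\lambda)$, defined on the same filtered space and driven by the same noise. Then for every $t\ge0$
\begin{equation}\label{L1}
\E\big\|(X_t-Y_t)^+\big\|_1\le e^{Lt}\Big(\big\|(g-\tilde g)^+\big\|_1+\E\int_0^t\big\|\lambda\I_{\{X_s=Y_s=0\}}\big\|_1ds\Big).
\end{equation}
\end{theorem}

\begin{corollary}[Pathwise uniqueness]\label{C1}
Assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item[(i)] If $\lambda=0$ and $g\le\tilde g$, then $X\le Y$ a.s.
\item[(ii)] If $\lambda=0$, then pathwise uniqueness and uniqueness in law hold for \eqref{main}, and every solution is strong.
\item[(iii)] Let $d=1$, $\gamma=0$ and $f\ge0$, as in \cite{Kon}. Then there is a unique strong solution $X^0$ with data $(g,0)$. Every solution $X$ with data $(g,\lambda)$ and the same noise satisfies $X\ge X^0$ and $\E\|X_t-X^0_t\|_1\le te^{Lt}\|\lambda\|_1$.
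\end{enumerate}
\end{corollary}

Under (A), the main step in the proof is the following estimate.

\begin{theorem}[Time spent near zero]\label{T2}
Assume {\rm(A)} and let $X$ be a solution with arbitrary data. Let $\tau$ be a bounded stopping time such that $X$ is bounded by a constant on $[0,\tau]\times D$. Let $\cK=[0,1]$ in the Neumann case, and let $\cK\subset(0,1)$ be compact in the Dirichlet case. Then for every $\beta>0$ there is $C<\infty$ such that
\[
\E\int_0^\tau\mathrm{Leb}\{u\in\cK:\ 0<X_t(u)\le\xi\}\,dt\le C\xi^{1-2\gamma-\beta},\qquad 0<\xi\le1.
\]
\end{theorem}

\begin{remark}
Let $d=1$ and $Q=(1-\Delta)^{-s}$, where $\Delta$ carries the boundary conditions of the equation. This operator is Hilbert--Schmidt exactly when $s>1/4$. We have $\chi\ge\mu_1|e_1|$ and
$|h(u)-h(v)|^2\le C\sum_kk^{-4s}\min(1,k|u-v|)^2$. Hence (A) holds in the entire Hilbert--Schmidt range.
\end{remark}

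\begin{remark}\label{sharp}
Take Neumann conditions, $h\equiv(1,0,0,\dots)$, $f=0$, $g=0$ and a constant $\lambda$. Then solutions of the corresponding scalar SDE are spatially constant solutions of \eqref{main}. For $\gamma=0$ and $\lambda>0$ this SDE is \eqref{srbm}, which is not pathwise unique \cite{Chi,EP}. So the last term of \eqref{L1} cannot be removed. The same example shows that the exponent in Theorem \ref{T2} cannot exceed $1$ when $\gamma=0$. Non-negativity is also essential, by Girsanov's example $dx=|x|^\gamma dw$, $0<\gamma<1/2$ \cite{Gir}.
\end{remark}

\subsection{Key idea of the comparison}

We explain the method for $\gamma=0$, $f=\lambda=0$, periodic boundary conditions and a noise which is constant in space.

{\it Step I. The obstacle.} The Yamada--Watanabe argument uses a convex approximation $\psi_\delta$ of $|\cdot|$ at scale $\delta$. It produces the error $\int\psi_\delta''(X-Y)(\I_{\{X>0\}}-\I_{\{Y>0\}})^2du$. This error arises where one solution vanishes and the other lies in $(0,\delta)$. One expects such a layer to have width of order $\delta$, so there is no reason for the error to be small.

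{\it Step II. A smooth minimum.} Consider instead
\[
G^\delta(a,b)=a\wedge b-\frac\delta2\Big(e^{-|a-b|/\delta}-e^{-(a+b)/\delta}\Big),\qquad a,b\ge0.
\]
This function vanishes on both axes, so it produces no second order term where one solution is zero. Its Hessian, applied to a pair $(p,q)$, equals
\[
-\Gamma^\delta(a,b)|p-q|^2+2P^\delta(a,b)\,p\cdot q,\qquad \Gamma^\delta\ge0,\quad P^\delta=\delta^{-1}e^{-(a+b)/\delta}.
\]
Thus the noise can only increase $\E G^\delta(X,Y)$. However, $G^\delta$ is not concave, and the Laplacian produces the bad term $-P^\delta\nabla X\cdot\nabla Y$.

{\it Step III. Doubling of variables.} Evaluate $X$ at $u$ and $Y$ at $v$, and integrate against a mollifier $\rho_r(u-v)$. The bad term becomes the mixed derivative $\nabla_u\cdot\nabla_v$ of a function of size $\delta$, so its integral is $O(\delta/r^2)$. Letting $\delta\to0$ and then $r\to0$, we find that $\E\int X_t\wedge Y_t\,du$ does not decrease. Since $\E\int X_t\,du$ is constant, \eqref{L1} follows.

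{\it Step IV. Rough noise.} If $h$ is not constant, doubling creates a new error of order $r^{2\alpha}/\delta$, which conflicts with $\delta/r^2$. We therefore compare $X$ with $\kappa Y$ and average over $\kappa$ close to $1$. After this, both errors are controlled by the size of the layers $\{0<X\le\xi\}$ and $\{0<Y\le\xi\}$. For $Y=X$, the positive noise term of Step II measures the same layer. So the inequality improves any given bound on the layer, and iteration yields Theorem \ref{T2}.

\medskip
{\it Content of the paper.} Steps II and III are carried out for all $\gamma$ in Section \ref{S2}. Section \ref{S3} contains Step IV and the proof of Theorem \ref{T2}. Theorem \ref{T1} and its corollary are proved in Section \ref{S4}. The It\^o formula we use is justified in the appendix.

\subsection{Preliminaries}\label{prelim}

In the Dirichlet case put $O=(0,1)^d$. In the Neumann case put $O=\R^d$, and extend the solutions, the data and $h$ to functions which are even and $2$-periodic in each coordinate. In both cases \eqref{weak} holds, with integrals over $O$, for every $\varphi\in C_c^\infty(O)$. In the Neumann case this follows by summing the images of $\varphi$ under the reflections in the faces of $D$ and their compositions.

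Let $X,Y$ be as in Theorem \ref{T1}. We fix a constant $K$ and a bounded stopping time $\tau$ such that $X,Y\le K$ on $[0,\tau]$. We write
\[
\Et Z=\E\int_0^\tau Z_t\,dt,\qquad F^X=\lambda\I_{\{X=0\}}+f(X),\qquad F^Y=\tilde\lambda\I_{\{Y=0\}}+f(Y).
\]

Fix a smooth probability density $\rho$ which is supported in the unit ball of $\R^d$ and positive on the closed ball of radius $1/2$. Let $\rho_r=r^{-d}\rho(\cdot/r)$. Given $0\le\varphi\in C_c^\infty(O)$, choose $r_0\le1$ so that the closed $r_0$-neighbourhood of $\supp\varphi$ lies in $O$. For $r\le r_0$ put
\[
\Lambda(u,v)=\varphi(u)\rho_r(u-v).
\]
For $\kappa\in[1,2]$ we use the following abbreviations inside integrals $\iint\dots du\,dv$:
\begin{equation}\label{abbr}
\begin{aligned}
a&=X_t(u),& p&=\nabla X_t(u),& n&=\sigma(a)h(u),\\
b&=\kappa Y_t(v),& q&=\kappa\nabla Y_t(v),& m&=\kappa\sigma(Y_t(v))h(v)=\kappa^{1-\gamma}\sigma(b)h(v).
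\end{aligned}
\end{equation}
The gradients exist by Lemma \ref{ito}. As for any Sobolev function, $p=0$ a.e.\ on $\{a=0\}$ and $q=0$ a.e.\ on $\{b=0\}$. For $G\in C^2([0,\infty)^2)$ and two vectors $p,q$ in $\R^d$ or in $\ell^2$, put
\[
G''[p,q]=G_{aa}|p|^2+2G_{ab}\,p\cdot q+G_{bb}|q|^2.
\]
Constants $c,C>0$ never depend on $\delta$, $r$, $\kappa$ or the levels $\xi,\zeta,s$ used below.

\section{Doubling of variables}\label{S2}

\subsection{A smooth minimum adapted to the noise}

Consider the equation
\begin{equation}\label{ode}
\sigma(a)^2y''(a)=y(a),\qquad a>0.
\end{equation}
Since $\gamma<1/2$, the function $\sigma^{-2}$ is integrable at zero. Hence all solutions belong to $C^1[0,\infty)$. Let $y_+$ be the solution with $y_+(0)=0$ and $y_+'(0)=1$. It is convex and increasing, and $y_+'\to\infty$ at infinity. The function $y_-(a)=y_+(a)\int_a^\infty y_+^{-2}$ is a positive solution, and
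\begin{equation}\label{wr}
y_+'y_--y_+y_-'=1.
\end{equation}
Since $y_-\le1/y_+'$, it is convex and decreases to $0$. Moreover, $y_-(0)=1$ and $y_-'<0$. Define
\begin{gather*}
\Gamma(a,b)=y_+(a\wedge b)\,y_-(a\vee b),\qquad G(a,b)=a\wedge b-\Gamma(a,b),\\
P(a,b)=G_{ab}(a,b)-\frac{\Gamma(a,b)}{\sigma(a)\sigma(b)},\qquad \bar P(a)=\int_0^\infty P(a,b)\,db.
\end{gather*}
Quotients of $\Gamma$ by values of $\sigma$ are set to zero on the axes.

\begin{lemma}\label{LG}
\begin{enumerate}
\item[(i)] $G$ belongs to $C^2([0,\infty)^2)$ and vanishes on the axes. We have $0\le G_a,G_b\le1$, $G_a(0,b)=1-y_-(b)$, and
\[
G_{aa}=-\Gamma/\sigma(a)^2,\qquad G_{bb}=-\Gamma/\sigma(b)^2 .
\]
\item[(ii)] $P$ is continuous and non-negative, and $P\ge c_0$ on $[0,c_0]^2$ for some $c_0\in(0,1)$.
\item[(iii)] $\Gamma\le a\wedge b$ and $\Gamma\le\sigma(a)\sigma(b)G_{ab}\le\sigma(a\wedge b)$.
\item[(iv)] $\bar P(a)\le C\min(1,a^{2\gamma-2})$ for $a>0$. In particular, $\bar P$ is integrable.
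\item[(v)] The function $\Theta=1-G_a-G_b$ is non-negative and tends to $0$ as $a\wedge b\to\infty$. For $a\le b$ we have $(b-a)G_b\le\sigma(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume $a\le b$. Then
\[
G_a=1-y_+'(a)y_-(b),\qquad G_b=-y_+(a)y_-'(b),\qquad G_{ab}=-y_+'(a)y_-'(b).
\]
By \eqref{wr}, the first two expressions lie in $[0,1]$ and agree on the diagonal. The formulas for $G_{aa}$ and $G_{bb}$ follow from \eqref{ode}. By convexity, $\Gamma\le ay_+'(a)y_-(a)\le a$. So the three quotients $\Gamma/\sigma(a)^2$, $\Gamma/\sigma(b)^2$ and $\Gamma/(\sigma(a)\sigma(b))$ are at most $a^{1-2\gamma}$, and they are continuous up to the axes. This proves (i), the continuity of $P$, and $P(0,0)=-y_-'(0)>0$.

On $(0,\infty)$ put $R=\sigma y_+'/y_+$ and $S=-\sigma y_-'/y_-$. These functions are positive, and
\[
\sigma R'=1+\sigma'R-R^2,\qquad \sigma S'=S^2+\sigma'S-1,\qquad y_+y_-=\frac{\sigma}{R+S}.
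\]
Define $k(a)\ge1$ by $k-1/k=\sigma'(a)$. Since $\sigma$ is concave, $k$ is non-increasing, and $k\to1$ at infinity. We claim that
\begin{equation}\label{ric}
R\ge k,\qquad 1/k\le S\le1 .
\end{equation}
Near zero we have $R\sim a^{\gamma-1}$ and $k\le1+\gamma a^{\gamma-1}$, so $R>k$ there. Wherever $R<k$ we have $R'>0$, so $R$ can never fall below the non-increasing function $k$. If $S(a_0)<1/k(a_0)$, then $\sigma S'\le S(a_0)^2+\sigma'(a_0)S(a_0)-1<0$ from $a_0$ on. Since $\int^\infty1/\sigma=\infty$, the function $S$ would reach zero. If $S(a_0)>1$, then $\sigma S'\ge S^2-1$ would force $S$ to blow up at a finite point. This proves \eqref{ric}.

For $0<a\le b$ we have
\[
\sigma(a)\sigma(b)G_{ab}=\Gamma(a,b)R(a)S(b),\qquad R(a)S(b)\ge k(a)/k(b)\ge1.
\]
Hence $P\ge0$. Also $\Gamma(a,b)R(a)S(b)\le y_+(a)y_-(a)R(a)\le\sigma(a)$. This completes (ii) and (iii).

For (iv), note that $\int_0^\infty G_{ab}\,db=1$. Therefore $\bar P=1-V/\sigma$, where $V(a)=\int_0^\infty\Gamma(a,b)\sigma(b)^{-1}db$. In particular, $0\le V\le\sigma$ and $\bar P\le1$. Differentiation gives $V-\sigma^2V''=\sigma$. Let $V_0(a)=a^\gamma-144a^{3\gamma-2}$. Then $V_0(12)\le0$, and for $a\ge12$
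\[
V_0-\sigma^2V_0''\le a^\gamma+a^{3\gamma-2}\big(-144+\tfrac14+144\cdot6\,a^{2\gamma-2}\big)\le\sigma(a).
\]
So $z=V_0-V$ satisfies $\sigma^2z''\ge z$ on $[12,\infty)$ and $z(12)\le0$. If $z$ were positive somewhere, there would be a point with $z>0$ and $z'>0$. From that point on $z$ would be convex and grow at least linearly, contradicting $z\le a^\gamma$. Thus $V\ge V_0$, which gives (iv).

Finally, for $0<a\le b$,
\[
\Theta=\Gamma(a,b)\Big(\frac{R(a)}{\sigma(a)}-\frac{S(b)}{\sigma(b)}\Big)\ge0,\qquad \Theta_b=-G_{ab}+\frac{\Gamma}{\sigma(b)^2}\le0 .
\]
Hence $\Theta(a,b)\le\Theta(a,a)=(R(a)-S(a))/(R(a)+S(a))$. By \eqref{ric}, $S\to1$ at infinity and $R$ is non-increasing. The equation for $R$ and $\int^\infty1/\sigma=\infty$ then give $R\to1$. So $\Theta\to0$. By convexity of $y_-$ we have $(b-a)G_b\le y_+(a)y_-(a)\le\sigma(a)$.
\end{proof}

\subsection{The basic inequality}

For $\delta\in(0,1]$ set
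\begin{gather*}
G^\delta(a,b)=\delta G(a/\delta,b/\delta),\qquad \Phi^\delta(a,b)=a-G^\delta(a,b),\\
\Gamma^\delta(a,b)=\delta^{2\gamma-1}\Gamma(a/\delta,b/\delta),\qquad P^\delta(a,b)=\delta^{-1}P(a/\delta,b/\delta).
\end{gather*}
By Lemma \ref{LG}, for $a,b>0$,
\begin{equation}\label{hess}
(G^\delta)''[p,q]=-\Gamma^\delta\Big|\frac p{\sigma(a)}-\frac q{\sigma(b)}\Big|^2+2P^\delta\,p\cdot q .
\end{equation}
The same lemma gives
\begin{gather}
0\le\Phi^\delta-(a-b)^+\le\delta^{1-\gamma}\sigma(a),\qquad \Gamma^\delta+\sigma(a)\sigma(b)P^\delta\le\delta^{\gamma-1}\sigma(a),\label{b1}\\
\Gamma^\delta\le\delta^{2\gamma-2}b,\qquad \int_0^\infty\frac{\Gamma^\delta(a,b)}{\sigma(b)^2}\,db=\int_0^\infty|G^\delta_{bb}|\,db\le1.\label{b2}
\end{gather}
With the notation \eqref{abbr}, introduce
\begin{align*}
\cD&=(1-G^\delta_a)F^X(u)-\kappa G^\delta_bF^Y(v),\\
\cG&=\kappa^{1-\gamma}\,\Et\iint\Lambda P^\delta\sigma(a)\sigma(b)\,h(u)\cdot h(v),\\
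\cN&=\frac12\,\Et\iint\Lambda\Gamma^\delta\big|h(u)-\kappa^{1-\gamma}h(v)\big|^2,\\
\cR&=r^{-2}\int_0^\infty\bar P(s/\delta)\,\Pi_r(s)\,ds,
\end{align*}
where
\[
\Pi_r(s)=r^{-d}\,\Et\int_{\supp\varphi}\int_{|v-u|\le r}\big|\I_{\{X(u)>s\}}-\I_{\{X(v)>s\}}\big|\,dv\,du .
\]

\begin{proposition}\label{basic}
For all $\delta\in(0,1]$, $r\le r_0$ and $\kappa\in[1,2]$,
\begin{equation}\label{key}
\E\iint\Lambda\Phi^\delta\,\Big|_{t=0}^{t=\tau}+\cG\le\Et\iint\Big(\frac12\Phi^\delta\,\Delta\varphi(u)\rho_r(u-v)+\Lambda\cD\Big)+\cN+C\cR .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{ito} to $\Phi^\delta$. The second order terms are
\[
\tfrac12\Lambda\big((G^\delta)''[p,q]-(G^\delta)''[n,m]\big).
\]
They vanish a.e.\ on $\{a=0\}$, because there $p=0$, $n=0$ and $G^\delta_{bb}=0$. The same is true on $\{b=0\}$. Together with \eqref{hess}, this shows that they are a.e.\ at most
\[
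\Lambda P^\delta\,p\cdot q+\tfrac12\Lambda\Gamma^\delta|h(u)-\kappa^{1-\gamma}h(v)|^2-\Lambda P^\delta\,n\cdot m .
\]
The last two terms give $\cN-\cG$.

For the first term put $J(a,b)=\int_0^a\int_0^bP^\delta$ and integrate by parts in $u$ and in $v$:
\[
\iint\Lambda P^\delta\,p\cdot q=\iint J(a,b)\,\nabla_u\cdot\nabla_v\Lambda=\iint\big(J(X(u),b)-J(X(v),b)\big)\nabla_u\cdot\nabla_v\Lambda .
\]
The second equality holds because $J(X(v),b)$ does not depend on $u$. The function $\nabla_u\cdot\nabla_v\Lambda$ is bounded by $Cr^{-2-d}$ and is supported in $\{u\in\supp\varphi,\ |u-v|\le r\}$. Since $P^\delta\ge0$ and $\int_0^\infty P^\delta(s,b)\,db=\bar P(s/\delta)$,
\[
|J(X(u),b)-J(X(v),b)|\le\int_0^\infty\bar P(s/\delta)\big|\I_{\{X(u)>s\}}-\I_{\{X(v)>s\}}\big|\,ds .
\]
So the first term contributes at most $C\cR$.
\end{proof}

\section{The layer near the zero set}\label{S3}

Let $0<\beta\le1-2\gamma$. We say that $X$ has property $(H_\beta)$ if for every compact $\cK\subset O$ there is a constant $C$ such that
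\begin{equation}\label{H}
\Et\int_\cK\I_{\{0<X\le\xi\}}\,du\le C\xi^{1-2\gamma-\beta},\qquad\xi>0.
\end{equation}
Only small $\xi$ matter here, since the left hand side is bounded. For the same reason, every solution has property $(H_{1-2\gamma})$.

\subsection{Estimates of the error terms}

\begin{lemma}\label{grad}
If $X$ has property $(H_\beta)$, then for every compact $\cK\subset O$, all sufficiently small $z\in\R^d$ and all $\xi>0$,
\[
\Et\int_\cK\big|X(u)\wedge\xi-X(u+z)\wedge\xi\big|^2du\le C|z|^2\xi^{1-\beta}.
\]
Here $z$ may range over any fixed ball $|z|\le r_0$ for which the closed $r_0$-neighbourhood $\cK'$ of $\cK$ lies in $O$.
\end{lemma}

\begin{proof}
It suffices to show that $\Et\int_{\cK'}|\nabla X|^2\I_{\{X\le\xi\}}\le C\xi^{1-\beta}$. For $\xi\ge1$ this follows from Lemma \ref{ito}.

For $\xi<1$ choose $\psi\in C^2$ with $\I_{[0,\xi]}\le\psi''\le\I_{[0,2\xi]}$ on $[0,\infty)$ and $\psi=0$ on $[2\xi,\infty)$. Then $|\psi|+|\psi'|\le4\xi$. Apply Lemma \ref{ito} to the function $(a,b)\mapsto\psi(a)$, with $\varphi=1$ on $\cK'$. This gives
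\[
\Et\langle\psi''(X)|\nabla X|^2,\varphi\rangle\le\Et\langle\psi''(X)\sigma(X)^2\chi^2,\varphi\rangle+C\xi\le C\xi^{2\gamma}\xi^{1-2\gamma-\beta}+C\xi,
\]
and the right hand side is at most $C\xi^{1-\beta}$.
\end{proof}

\begin{lemma}\label{err}
Let $X$ and $Y$ have property $(H_\beta)$. Let $0<\delta\le\xi$, $r=\xi^{1-\gamma}\le r_0$ and $\eps=r^\alpha$. Then
\[
\frac1\eps\int_1^{1+\eps}\cN\,d\kappa\le Cr^\alpha\delta^{-\beta},\qquad \cR\le C\delta\,\xi^{-1-\beta}.
\]
\end{lemma}

\begin{proof}
For $\kappa\in[1,1+\eps]$ we have $|h(u)-\kappa^{1-\gamma}h(v)|^2\le C\eps^2$ on the support of $\Lambda$. We claim that, for all $a,y\ge0$,
\[
\frac1\eps\int_1^{1+\eps}\Gamma^\delta(a,\kappa y)\,d\kappa\le\frac C\eps(y\vee\delta)^{2\gamma-1}\I_{\{y>0\}}.
\]
For $y\le\delta$ this follows from the first bound in \eqref{b2}. For $y>\delta$ the left hand side equals $(\eps y)^{-1}\int_y^{(1+\eps)y}\Gamma^\delta(a,b)\,db$, which is at most $(2y)^{2\gamma}/(\eps y)$ by the second bound.

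Splitting the range of $Y$ into dyadic intervals and using $(H_\beta)$, we get for every compact $\cK\subset O$
\[
\Et\int_\cK(Y\vee\delta)^{2\gamma-1}\I_{\{Y>0\}}\le C\sum_{j\ge0}(2^j\delta)^{-\beta}\le C\delta^{-\beta}.
\]
The first estimate follows.

Now let $\zeta\ge s$. If one of $X(u),X(v)$ is at most $s$ and the other exceeds $s$, then the larger one either lies in $(0,2\zeta]$ or exceeds $2\zeta$. Therefore
\[
\big|\I_{\{X(u)>s\}}-\I_{\{X(v)>s\}}\big|\le\I_{\{0<X(u)\le2\zeta\}}+\I_{\{0<X(v)\le2\zeta\}}+\frac{|X(u)\wedge2\zeta-X(v)\wedge2\zeta|^2}{\zeta^2}.
\]
By $(H_\beta)$ and Lemma \ref{grad}, $\Pi_r(s)\le C(\zeta^{1-2\gamma-\beta}+r^2\zeta^{-1-\beta})$. Take $\zeta=s\vee\xi$. Then $r^2\le\zeta^{2-2\gamma}$, so $\Pi_r(s)\le C(s\vee\xi)^{1-2\gamma-\beta}$. Lemma \ref{LG}(iv) now gives
\[
r^2\cR\le C\delta\xi^{1-2\gamma-\beta}+C\delta^{2-2\gamma}\int_\xi^\infty s^{-1-\beta}ds\le C\delta\xi^{1-2\gamma-\beta},
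\]
where we used $\delta\le\xi$. Division by $r^2=\xi^{2-2\gamma}$ completes the proof.
\end{proof}

\subsection{Improvement of the exponent}

\begin{proposition}\label{boot}
Assume {\rm(A)}. For $0<\beta\le1-2\gamma$ put
\[
\theta=\tfrac14\min(\beta,\alpha/4),\qquad\eta=\theta\beta/3.
\]
If $X$ has property $(H_\beta)$, then it has property $(H_{\beta-2\eta})$.
\end{proposition}

\begin{proof}
Fix a compact $\cK\subset O$ and take $\varphi=1$ on $\cK$. For small $\delta$ define
\[
\xi=\delta^{1-\theta},\qquad r=\xi^{1-\gamma},\qquad \ell=\delta^{1-\gamma+\eta},\qquad\eps=r^\alpha .
\]
Then $r\le\delta^{1/4}$, $\ell\le r/2$ and $r/\ell\le\delta^{-\theta-\eta}$.

Apply Proposition \ref{basic} with $Y=X$ and average over $\kappa\in[1,1+\eps]$. The terms containing $\Phi^\delta$ and $\cD$ are bounded uniformly in the parameters, because $0\le G^\delta_a,G^\delta_b\le1$ and $\lambda$ is locally integrable. By Lemma \ref{err},
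\begin{equation}\label{upper}
\frac1\eps\int_1^{1+\eps}\cG\,d\kappa\le C\big(1+r^\alpha\delta^{-\beta}+\delta\xi^{-1-\beta}\big)\le C\delta^{-\beta}\big(\delta^\beta+\delta^{\alpha/4}+\delta^{\theta(1+\beta)}\big).
\end{equation}

We next bound $\cG$ from below. By (A), $h(u)\cdot h(v)\ge c$ on the support of $\Lambda$ when $r$ is small. In particular the integrand of $\cG$ is non-negative. Put $s=c_0\delta/2$ and $I=(s/8,s]$. If $X(u),X(v)\in I$, then $a,b\in(s/8,c_0\delta]$, and Lemma \ref{LG}(ii) gives $P^\delta\sigma(a)\sigma(b)\ge c\delta^{2\gamma-1}$. Since $d=1$, we have $\Lambda\ge c/r$ for $u\in\cK$ and $|u-v|\le\ell$. Thus, for every $\kappa$, the quantity
\[
U=\frac1{2\ell}\,\Et\int_\cK\int_{|v-u|\le\ell}\I_{\{X(u)\in I\}}\I_{\{X(v)\in I\}}\,dv\,du
\]
satisfies $U\le C(r/\ell)\delta^{1-2\gamma}\cG$. By \eqref{upper},
\[
U\le C\delta^{1-2\gamma-\beta}\big(\delta^{\beta-\theta-\eta}+\delta^{\alpha/4-\theta-\eta}+\delta^{\theta\beta-\eta}\big)\le C\delta^{1-2\gamma-\beta+2\eta}.
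\]
The last step uses $\eta\le\theta$, $\min(\beta,\alpha/4)=4\theta$ and $\theta\beta=3\eta$.

For all $u$ and $v$,
\[
\I_{\{s/4<X(u)\le s/2\}}\le\I_{\{X(u)\in I\}}\I_{\{X(v)\in I\}}+64s^{-2}|X(u)\wedge s-X(v)\wedge s|^2 .
\]
Average this over $|v-u|\le\ell$, integrate over $u\in\cK$ and use Lemma \ref{grad}:
\[
\Et\int_\cK\I_{\{s/4<X\le s/2\}}\le U+Cs^{-2}\ell^2s^{1-\beta}\le Cs^{1-2\gamma-\beta+2\eta}.
\]
This holds for all small $s$, and the exponent is positive. Summing over dyadic values of $s$ gives \eqref{H} with $\beta-2\eta$ in place of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Start from $\beta=1-2\gamma$ and apply Proposition \ref{boot} repeatedly. The gain $2\eta$ is a positive continuous function of $\beta$ and is smaller than $\beta$. So the exponents decrease to $0$, and $X$ has property $(H_\beta)$ for every $\beta\in(0,1-2\gamma]$.
\end{proof}

\section{Passing to the limit}\label{S4}

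\subsection{A local comparison inequality}

\begin{proposition}\label{kato}
Assume {\rm(A)} or {\rm(B)}. For every $0\le\varphi\in C_c^\infty(O)$,
\begin{equation}\label{loc}
\begin{split}
\E\langle(X_\tau-Y_\tau)^+,\varphi\rangle\le\langle(g-\tilde g)^+,\varphi\rangle&+\Et\big\langle(X-Y)^+,\tfrac12\Delta\varphi+L\varphi\big\rangle\\
&+\Et\langle\lambda\I_{\{X=Y=0\}},\varphi\rangle .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We let $\delta\to0$, $r\to0$ and $\kappa\to1$ in \eqref{key}. First we treat the terms for which the relative speed of these limits is irrelevant. By \eqref{b1}, the continuity of $Y$ and bounded convergence, the terms containing $\Phi^\delta$ converge to the corresponding terms of \eqref{loc}.

Consider $\cD$. The term with $\tilde\lambda$ is non-positive. The term with $\lambda$ equals $\lambda(u)\I_{\{a=0\}}y_-(b/\delta)$ by Lemma \ref{LG}(i). Since $y_-\le1$, $y_-(\infty)=0$ and $Y$ is continuous,
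\[
\limsup\int\rho_r(u-v)\,y_-\big(\kappa Y(v)/\delta\big)\,dv\le\I_{\{Y(u)=0\}} .
\]
By Fatou's lemma, the upper limit of its contribution is at most $\Et\langle\lambda\I_{\{X=Y=0\}},\varphi\rangle$.

Up to an error $O(\kappa-1)$, the terms with $f$ equal
\[
G^\delta_b\,(f(a)-f(b))+\Theta^\delta f(a),\qquad\text{where }\ \Theta^\delta=\Theta(a/\delta,b/\delta).
\]
Using Lemma \ref{LG}(v) and $G^\delta_b+\Theta^\delta\le1$, separately for $a\ge b$ and $a<b$, we bound this by
\[
L(a-b)^++L\,(a\wedge b)\,\Theta^\delta+L\delta^{1-\gamma}\sigma(a).
\]
The last two terms tend to zero uniformly on bounded sets.

It remains to choose the parameters so that the upper limit of $\cN-\cG+C\cR$ is non-positive.

{\bf I. Condition (A).} By Theorem \ref{T2}, both $X$ and $Y$ have property $(H_\beta)$ for some $\beta<\alpha/4$. Take $\xi=\sqrt\delta$, $r=\xi^{1-\gamma}\le\delta^{1/4}$ and $\eps=r^\alpha$, and average \eqref{key} over $\kappa\in[1,1+\eps]$. For small $r$ we have $\cG\ge0$. By Lemma \ref{err}, the average of $\cN+C\cR$ is at most
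\[
C\big(\delta^{\alpha/4-\beta}+\delta^{(1-\beta)/2}\big),
\]
which tends to zero.

{\bf II. Condition (B).} Take $\kappa=1$ and $r=\nu\sqrt\delta$ with a fixed $\nu\in(0,1)$. Since $h(u)\cdot h(v)\ge-\frac14|h(u)-h(v)|^2$, the second bound in \eqref{b1} gives
\[
\cN-\cG\le C\delta^{\gamma-1}r^{2\alpha}\le C\nu^{2\alpha},
\]
with $C$ independent of $\nu$. Here we used $\alpha\ge1-\gamma$. Moreover,
\[
\cR=\nu^{-2}\int_0^\infty\bar P(s)\,\Pi_r(\delta s)\,ds .
\]
For fixed $s$, the functions $\I_{\{X>\delta s\}}$ converge to $\I_{\{X>0\}}$ pointwise as $\delta\to0$. Since translations are continuous in $L_1$, it follows that $\Pi_r(\delta s)\to0$. As $\Pi_r$ is uniformly bounded and $\bar P$ is integrable, $\cR\to0$. We obtain \eqref{loc} with an additional term $C\nu^{2\alpha}$, and we let $\nu\to0$.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
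For $K>\max(\sup g,\sup\tilde g)$ let
\[
\tau_K=\inf\Big\{t\ge0:\ \sup_D(X_t\vee Y_t)\ge K\Big\}.
\]
We apply Proposition \ref{kato} with $\tau=t\wedge\tau_K$ and show that
\begin{equation}\label{glob}
\E\|(X_\tau-Y_\tau)^+\|_1\le\|(g-\tilde g)^+\|_1+L\,\Et\|(X-Y)^+\|_1+\Et\|\lambda\I_{\{X=Y=0\}}\|_1 .
\end{equation}

In the Neumann case choose $\varphi$ with $\sum_{j\in2\mathbb Z^d}\varphi(\cdot+j)=1$. Every function $Z$ which is even and $2$-periodic in each coordinate satisfies $\langle Z,\varphi\rangle=2^d\int_DZ$ and $\langle Z,\Delta\varphi\rangle=0$. So \eqref{loc} is \eqref{glob}.

In the Dirichlet case let $0<\eta<\nu<1/8$. Let $\vartheta\in C_c^\infty(0,1)$ be a mollification, at scale $\eta/2$, of
\[
x\mapsto\min\big\{1,\ \nu^{-1}(\min(x,1-x)-\eta)^+\big\}.
\]
The positive part of $\vartheta''$ has integral at most $2/\nu$ and is supported within distance $2\eta$ of the endpoints. For $\varphi(u)=\prod_i\vartheta(u_i)$ we therefore have
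\[
\langle(X_s-Y_s)^+,\Delta\varphi\rangle\le\frac{2d}\nu\sup\{X_s(u):\ \mathrm{dist}(u,\partial D)\le2\eta\}.
\]
For $s\le\tau$ the right hand side tends to zero boundedly as $\eta\to0$. Letting $\eta\to0$ and then $\nu\to0$ in \eqref{loc} gives \eqref{glob}.

Now apply Gronwall's lemma to $t\mapsto\E\|(X_{t\wedge\tau_K}-Y_{t\wedge\tau_K})^+\|_1$. This function is bounded by the right hand side of \eqref{L1}. By continuity, $\tau_K\to\infty$ a.s.\ as $K\to\infty$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Statement (i) follows from \eqref{L1} and the continuity of the solutions. Applying it in both directions gives pathwise uniqueness. By the Yamada--Watanabe theorem in the general form of \cite{Kur}, pathwise uniqueness implies uniqueness in law and that every solution is an adapted function of the noise. This proves (ii).

Theorem 1.2 of \cite{Kon} provides a weak solution when $d=1$, $\gamma=0$, $f\ge0$ and $\lambda=0$ a.e.\ on $\{\chi=0\}$. This covers $\lambda=0$, so the strong solution $X^0$ exists by (ii). Then $X^0\le X$ by (i), and \eqref{L1} for the pair $(X,X^0)$ gives the bound in (iii).
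\end{proof}

\appendix
\section{Auxiliary statement}

We use the notation of Section \ref{prelim}.

\begin{lemma}\label{ito}
For every compact $\cK\subset O$, the weak gradients of $X$ and $Y$ satisfy
\[
\Et\int_\cK\big(|\nabla X|^2+|\nabla Y|^2\big)\,du<\infty.
\]
For every $\Psi\in C^2([0,\infty)^2)$, evaluated at $(a,b)$,
\begin{align*}
\E\iint\Lambda\Psi\,\Big|_{t=0}^{t=\tau}=\Et\iint\Big(&\frac12\Psi\,\Delta\varphi(u)\rho_r(u-v)+\Lambda\big(\Psi_aF^X(u)+\kappa\Psi_bF^Y(v)\big)\\
&+\frac12\Lambda\big(\Psi''[n,m]-\Psi''[p,q]\big)\Big).
\end{align*}
\end{lemma}

\begin{proof}
Let the superscript $\eta$ denote convolution with $\rho_\eta$. By \eqref{weak}, for $u$ in a compact subset of $O$ and small $\eta$, the process $X^\eta(u)$ is a continuous semimartingale with
\[
dX^\eta=\big(\tfrac12\Delta X^\eta+(F^X)^\eta\big)dt+\sum_k(\sigma(X)h_k)^\eta\,dw_k .
\]
Its coefficients are bounded up to time $\tau$. The same holds for $Y^\eta$.

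Apply It\^o's formula to $\Psi(X^\eta(u),\kappa Y^\eta(v))$, take expectations and integrate against $\Lambda$. With $p^\eta=\nabla X^\eta(u)$ and $q^\eta=\kappa\nabla Y^\eta(v)$, the chain rule gives
\[
\Psi_a\Delta X^\eta(u)+\kappa\Psi_b\Delta Y^\eta(v)=(\nabla_u+\nabla_v)^2\big[\Psi(X^\eta(u),\kappa Y^\eta(v))\big]-\Psi''[p^\eta,q^\eta].
\]
Since $(\nabla_u+\nabla_v)^2\Lambda=\Delta\varphi(u)\rho_r(u-v)$, integration by parts yields the stated identity for the mollified fields.

Taking $\Psi=a^2$ shows that $\Et\langle|\nabla X^\eta|^2,\varphi\rangle$ is bounded uniformly in $\eta$. This proves the first assertion for $X$, and the proof for $Y$ is the same.

Consequently $\nabla X^\eta$, $(F^X)^\eta$ and $(\sigma(X)h)^\eta$ converge as $\eta\to0$ to $\nabla X$, $F^X$ and $\sigma(X)h$, in $L_2$ of the measure $\Et\int_\cK du$. Also $X^\eta\to X$ pointwise and boundedly. The same is true for $Y$. Since $\Psi$ and its first two derivatives are bounded and continuous on $[0,2K]^2$, we can pass to the limit in every term.
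\end{proof}

\end{document}
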